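\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{slemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\oo}{o}
\newcommand{\dd}{\mathfrak{d}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\lf}{\mathfrak{l}}
\newcommand{\eps}{\varepsilon}
\newcommand{\res}{^{(\infty)}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

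\title{Automorphism orbits and element orders in finite groups: optimal bounds for almost-solubility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\omega(G)$ be the number of automorphism orbits and $\oo(G)$ the number of element orders of a finite group $G$. Bors, Giudici and Praeger bounded the index of the soluble radical $R$ of $G$ in terms of $\dd(G)=\omega(G)-\oo(G)$, and in terms of $\q(G)=\omega(G)/\oo(G)$ together with $\oo(R)$. We determine the best possible bound of the first kind exactly for all large values of $\dd(G)$; it has the form $60^{(6\dd(G))^{1/3}+O(1)}$. We give a bound of the second kind with the optimal growth exponent, and we remove the dependence on $\oo(R)$ when $R$ is abelian or is centralised by the soluble residual of $G$. We also show that $\log\oo(H)/\log\omega(H)\to0$ for groups $H$ with trivial soluble radical, which answers a question of the same authors.
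\end{abstract}

\section{Introduction}

One way to measure the symmetry of a finite group is to ask how much the order of an element reveals about its orbit under the automorphism group. In the extreme case the order determines the orbit. Groups with this property are called \emph{AT-groups}, and they were investigated by Zhang \cite{Zha}. Bors, Giudici and Praeger \cite{BGP} introduced numerical measures for the distance of a group from being an AT-group. They proved that a group for which this distance is small has a soluble normal subgroup of bounded index, subject to a side condition for one of the measures.

This paper is concerned with the true size of that index and with the need for the side condition. The extremal groups turn out to be the direct powers of $\Alt(5)$ and certain extensions of them by a group of order $2$.

\subsection{Statement of our main results}

All groups are finite. The parameters in the following definition are those of \cite{BGP}.

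\begin{definition}
Let $G$ be a group.
\begin{enumerate}
\item The number of $\Aut(G)$-orbits on $G$ is $\omega(G)$, and the number of distinct element orders in $G$ is $\oo(G)$.
\item We put $\dd(G):=\omega(G)-\oo(G)$, $\q(G):=\omega(G)/\oo(G)$ and, for $G\ne1$, $\lf(G):=\log\omega(G)/\log\oo(G)$.
\item The largest soluble normal subgroup of $G$ is $\Rad(G)$, and the last term of the derived series is $G\res$. We call $G$ \emph{semisimple} if $\Rad(G)=1$.
\end{enumerate}
\end{definition}

The main theorem of \cite[Theorem 1.1.2]{BGP} states that
\[
|G:\Rad(G)|\le f_1(\dd(G))\quad\text{and}\quad|G:\Rad(G)|\le f_2(\q(G),\oo(\Rad(G)))
\]
for suitable increasing functions $f_1$ and $f_2$. The function $f_1(x)$ given there is doubly exponential in $x^c$ with $c\approx8.77$, and no growth rate is obtained for $f_2$. We know of no later improvement of either bound.

For $n\ge3$, let $P_n:=\Alt(5)^n$, and let $Q_n\le\Sym(5)^n$ consist of the tuples whose entries all have the same sign. Both groups have automorphism group $\Sym(5)\wr\Sym(n)$, and $\Sym(5)$ has four even and three odd conjugacy classes. Hence
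\begin{equation}\label{eq:PQ}
\begin{aligned}
|P_n|&=60^n,&\omega(P_n)&=\tbinom{n+3}{3},&\oo(P_n)&=8,\\
|Q_n|&=2\cdot60^n,&\omega(Q_n)&=\tbinom{n+3}{3}+\tbinom{n+2}{2},&\oo(Q_n)&=10.
\end{aligned}
\end{equation}
Both the order and the $\dd$-value increase strictly along the sequence $P_3,Q_3,P_4,Q_4,\ldots$. Let $H_x$ be its last member with $\dd$-value at most $x$.

We write $X\ll Y$ if $X\le CY$ for an absolute constant $C$. A statement with $\ll_\eps$ is asserted for every $\eps>0$, with $C$ depending only on $\eps$.

\begin{theorem}\label{main1}
Let $G$ be a group and $R:=\Rad(G)$.
\begin{enumerate}
\item We have $\dd(G/R)\le\dd(G)$. If $x$ exceeds an absolute constant $x_0$ and $\dd(G)\le x$, then
\[
|G:R|\le|H_x|=60^{(6x)^{1/3}+O(1)},
\]
and $|G:R|=|H_x|$ holds only if $G/R\cong H_x$.
\item $\log|G:R|\ll\bigl(\q(G)\cdot\oo([R,G\res])\bigr)^{1/3}$.
\item $\log|G:R|\ll_\eps\bigl(\q(G)\cdot\oo(R')\bigr)^{1+\eps}$.
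\item For $G\ne1$, the index $|G:R|$ is bounded by a function of $\lf(G)$ and $\oo(R)$ that is increasing in both variables.
\end{enumerate}
\end{theorem}

The bound in (1) is attained by $G=H_x$, so it is the optimal $f_1(x)$ for all $x>x_0$. By (2) one may take $f_2(x,y)=\exp(C(xy)^{1/3})$, and the groups $P_n$ show that the exponent $1/3$ cannot be lowered. Statement (4) answers \cite[Question 1.3.4]{BGP} affirmatively.

In \cite[Question 1.3.1]{BGP} it is asked whether $|G:R|$ is bounded in terms of $\q(G)$ alone, and cyclic $R$ is singled out as an interesting open case. Statements (2) and (3) give a positive answer whenever $R$ is centralised by $G\res$ and whenever $R$ is abelian. Each of these hypotheses covers cyclic $R$.

The proofs rest on the following theorem. Its first part was known for simple groups \cite[Theorem 1.1.3(3)]{BGP}.

\begin{theorem}\label{main2}
Let $H$ range over the nontrivial semisimple groups.
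\begin{enumerate}
\item $\log\oo(H)/\log\omega(H)\to0$ as $|H|\to\infty$.
\item For all sufficiently large $x$, the unique largest $H$ with $\q(H)\le x$ is $Q_n$, where $n$ is maximal subject to $\binom{n+3}{3}+\binom{n+2}{2}\le10x$.
\end{enumerate}
\end{theorem}

\subsection{Overview of the proofs of Theorems \ref{main1} and \ref{main2}}

Theorem \ref{main2} is proved first, in Section \ref{sec:ss}.
\begin{itemize}
\item We regard elements of the socle as colourings of the set of its simple factors. If there are $w$ orbits on the socle, then every chain of blocks is short and has at most one step of degree above $\log_2w$. Playing orbits on colourings against large alternating sections is an idea from work on class numbers, see Pyber \cite{Pyb}, Babai and Pyber \cite{BP}, and Baumeister, Mar\'oti and Tong-Viet \cite{BMT}.
\item This yields a normal series of $H$ in which two factors are direct products of simple groups and the others have few element orders.
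\item If $H$ has few orbits, the same count shows that $H$ is close to a power of $\Alt(5)$.
\end{itemize}

In Section \ref{sec:d} we show that $\dd$ does not increase on factoring out the radical. The case $\dd(G)=0$ is due to Zhang \cite[Lemma 1.1]{Zha}. The extension of Zhang's lemma in \cite[Lemma 4.1]{BGP} loses an exponential.

Section \ref{sec:q} deals with the rest of Theorem \ref{main1}. For abelian $R$ we use a dichotomy. If $G$ acts on $R$ almost trivially, then orbits on $G/R$ and element orders in $R$ combine almost independently. Otherwise, idempotents in the group ring of a small perfect subgroup of $G/R$ produce many orbits inside $R$.

\subsection{Some related open questions}

We have not been able to settle \cite[Question 1.3.1]{BGP} in full. By Theorem \ref{main1}(2,3), both $\oo(R')$ and $\oo([R,G\res])$ would have to tend to infinity along any sequence of counterexamples. The sharpest statement compatible with our results is the following.

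\begin{question}
Is $\log|G:\Rad(G)|\ll\q(G)^{1/3}$ for all groups $G$?
\end{question}

We have not computed $x_0$ or the implied constants. It would be of interest to know the extremal groups for small $x$.

\section{Notation}\label{sec:not}

\emph{Simple} means nonabelian simple. If $A$ acts on $M$, then $\omega_A(M)$ is the number of orbits. This number does not increase on passing to an $A$-invariant section, and $\omega_A(M_1\times M_2)\ge\omega_A(M_1)\omega_A(M_2)$ for $A$-invariant factors. We abbreviate $\omega^\infty(H):=\omega_{\Aut(H)}(H\res)$.

We write $\tau(m)$ for the number of divisors of $m$ and $\Exp(G)$ for the exponent of $G$. The following are used without comment:
\[
\oo(G)\le\oo(N)\oo(G/N),\quad\oo(G)\le\tau(\Exp(G)),\quad\tau(ab)\le\tau(a)\tau(b),\quad\tbinom{a+b}{a}\ge2^{\min\{a,b\}}.
\]
The second inequality is an equality for abelian $G$.

Let $\mu(G)$ be the exponent of the Schur multiplier $\mathrm{H}_2(G,\mathbb{Z})$. The Hochschild--Serre spectral sequence \cite[VII.6]{Bro} shows that $\mu(G)$ divides $\mu(N)\Exp(N/N')\mu(G/N)$ for $N\trianglelefteq G$. So if $G$ has a normal series with factors $F_i$, then
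\begin{equation}\label{eq:mu}
\mu(G)\ \text{ divides }\ \prod_i\mu(F_i)\Exp(F_i/F_i').
\end{equation}
An abelian factor $F_i$ contributes a divisor of $\Exp(F_i)^2$.

We quote the following facts, which depend on the classification of finite simple groups. Here $S$ is simple.
\begin{itemize}
\item[(F1)] $\omega(S)\ge4$, with equality only for $\Alt(5)$, and $\log|\Aut(S)|\ll(\log\omega(S))^3$ \cite[Theorem 3.2 and Lemma 2.3]{BMT}.
\item[(F2)] $\log\oo(S)/\log\omega(S)\to0$ as $|S|\to\infty$ \cite[Theorem 1.1.3(3)]{BGP}.
\item[(F3)] $|\Out(S)|\le\log_2|S|$ \cite{Koh}. The group $\Out(S)$ is soluble of derived length at most $3$, the number $\mu(S)$ divides $12|\Out(S)|$, and $\mu(\Alt(d))=2$ for $d\ge8$ \cite[Sections 2.5, 5.2, 5.3 and 6.1]{GLS}.
\item[(F4)] If $S$ is of Lie type, with untwisted rank $r$ and field parameter $q$, then $|S|\le q^{4r^2}$, and $\omega(S)\ge q^{r/2}$ with finitely many exceptions \cite[Subsection 3.3]{BGP}.
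\item[(F5)] A primitive permutation group of degree $d>24$ not containing $\Alt(d)$ has order less than $2^d$ \cite[Corollary 1.2]{Mar}.
\end{itemize}

\section{Proof of Theorem \ref{main2}}\label{sec:ss}

\subsection{Direct products of simple groups}

Let $T=S_1^{n_1}\times\cdots\times S_r^{n_r}$ with pairwise nonisomorphic simple groups $S_i$, and let $n=\sum n_i$. Orbits on $S_i^{n_i}$ correspond to multisets of orbits on $S_i$, so
\begin{equation}\label{eq:prod}
\omega(T)=\prod_i\binom{n_i+\omega(S_i)-1}{n_i}\ge\binom{n+3}{3}.
\end{equation}
In particular $\omega(T)\ge\omega(S_i)$. Put $\kappa(T):=\lcm_i(12|\Out(S_i)|)$. The next lemma is a quantitative form of \cite[Lemma 5.3.8]{BGP}.

\begin{lemma}\label{lem:prod}
We have $\oo(T)\ll_\eps\omega(T)^\eps$ and $\tau(\kappa(T))\ll_\eps\omega(T)^\eps$.
\end{lemma}

\begin{proof}
By (F1)--(F3), all simple groups $S$ outside a finite set depending on $\eps$ satisfy $\oo(S)\le(\omega(S)/\oo(S))^\eps$ and $12|\Out(S)|\le\omega(S)^\eps$. For such an $S$ and $k:=\min\{m,\oo(S)\}$, every element order in $S^m$ is the least common multiple of $k$ element orders of $S$. Therefore
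\[
\oo(S^m)\le\oo(S)^k\le\Bigl(\frac{\omega(S)}{k}\Bigr)^{k\eps}\le\binom{k+\omega(S)-1}{k}^{\eps}\le\omega(S^m)^\eps.
\]
For the exceptional $S$ we use $\oo(S^m)\le\tau(|S|)$. Multiplying over the isomorphism types gives both claims.
\end{proof}

\subsection{The action on the simple factors of the socle}\label{sub:blocks}

Let $H$ be semisimple with socle $T$, and let $A$ be any subgroup of $\Aut(H)$ containing the inner automorphisms. We identify groups so that $T\le H\trianglelefteq A\le\Aut(T)$. Let $\Omega$ be the set of simple factors of $T$, and put
\[
n:=|\Omega|,\qquad w:=\omega_A(T),\qquad t:=\log_2w,\qquad h:=\lfloor\log_2t\rfloor.
\]
By \eqref{eq:prod} and (F1), $w\to\infty$ as $|H|\to\infty$. We assume that $|H|$ is large enough to ensure $t>24$. The finitely many groups so excluded affect only implied constants.

For $\Delta\subseteq\Omega$, let $T_\Delta$ be the product of the members of $\Delta$. In each $A$-orbit on $\Omega$, fix an unrefinable chain of blocks $\Delta_0\subset\Delta_1\subset\cdots$, running from a singleton to the whole orbit. The stabiliser of $\Delta_j$ induces a primitive group $X_j$, of degree $d_j\ge2$ say, on the translates of $\Delta_{j-1}$ inside $\Delta_j$. Call step $j$ \emph{large} if $d_j>t$.

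Let $c_j$ be the number of orbits of the stabiliser of $\Delta_j$ on $T_{\Delta_j}$. An element of $A$ that maps a nontrivial element of $T_{\Delta_j}$ into $T_{\Delta_j}$ must stabilise the block $\Delta_j$. Hence $4\le c_j\le w$.

An element of $T_{\Delta_j}$ colours each of the $d_j$ translates of $\Delta_{j-1}$ with one of $c_{j-1}$ colours, namely the orbit of its component there. Every colouring occurs, and elements in the same orbit give $X_j$-equivalent colourings. Thus
\begin{equation}\label{eq:col}
c_j\ge\binom{d_j+c_{j-1}-1}{d_j}\qquad\text{and}\qquad c_j\ge\frac{c_{j-1}^{d_j}}{|X_j|}.
\end{equation}

\begin{lemma}\label{lem:chain}
Each chain has at most $h$ steps, at most one of which is large. If step $j$ is large, then $X_j\ge\Alt(d_j)$.
\end{lemma}

\begin{proof}
By \eqref{eq:col} we have $c_j\ge c_{j-1}^2/2$, so $2^t\ge c_j\ge2^{1+2^j}$ and $j\le h$. If steps $j<k$ were both large, then $c_{k-1}\ge c_j\ge d_j+1$, and so $c_k\ge\binom{d_k+d_j}{d_k}>2^t$, which is impossible. If step $j$ is large and $X_j\not\ge\Alt(d_j)$, then (F5) gives the contradiction $c_j>4^{d_j}/2^{d_j}>2^t$.
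\end{proof}

\subsection{A normal series}\label{sub:series}

If the chain of an orbit has a large step $j$, we call the translates of $\Delta_{j-1}$ \emph{lower blocks} and those of $\Delta_j$ \emph{upper blocks}. In all other orbits, the singletons serve as both lower and upper blocks.

For $Y\trianglelefteq A$ with $T\le Y$, define normal subgroups
\[
T\le Y_1\le Y_2\le Y_3\le Y_4\le Y
\]
of $A$ as follows. The groups $Y_1$, $Y_2$ and $Y_4$ are the kernels of the actions of $Y$ on $\Omega$, on the lower blocks and on the upper blocks. The group $Y_3$ consists of the elements of $Y_4$ that permute the lower blocks inside each upper block evenly. The factors have these properties.
\begin{itemize}
\item[(a)] $Y_1/T$ embeds in $\prod_{S\in\Omega}\Out(S)$. It has derived length at most $3$ and exponent dividing $\kappa:=\kappa(T)$.
\item[(b)] Each of $Y_2/Y_1$ and $Y/Y_4$ has an $A$-invariant series of length at most $h$ whose factors have order at most $t^n$ and embed in direct powers of $\Sym(\lfloor t\rfloor)$. To see this, take the kernels on successive levels of blocks, in all orbits at once.
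\item[(c)] $Y_3/Y_2$ is a direct product of at most $n$ alternating groups of degrees greater than $t$. Indeed, the group that $Y_3$ induces inside an upper block is normal in the corresponding $X_j$, so it is trivial or equal to $\Alt(d_j)$. A subdirect product of simple groups is isomorphic to the direct product of some of them.
\item[(d)] $Y_4/Y_3$ is elementary abelian of order dividing $2^n$.
\end{itemize}
Taking $Y=H$, we put $U:=H_3/H_2$ and $W:=\max\{w,\omega(U)\}$.

\begin{proposition}\label{prop:series}
The following hold, with constants independent of $A$.
\begin{enumerate}
\item If $K\trianglelefteq A$, $T\le K\le H$ and $H_3\le KH_2$, then $W\le\omega_A(K)$. This applies to $K=H\res$.
\item $\oo(H)\ll_\eps W^\eps$.
\item $\tau(\mu(Y))\ll_\eps w^\eps$ whenever $T\le Y\trianglelefteq A$.
\item $\log|H|\ll n(\log W)^3\ll W^{1/3}(\log W)^3$.
\end{enumerate}
\end{proposition}

\begin{proof}
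For (1): Both $T$ and $U\cong(K\cap H_3)/(K\cap H_2)$ are $A$-invariant sections of $K$. As $U$ is perfect, $H_3\le H\res H_2$.

For (2): Let $\ell:=\lcm(1,\ldots,\lfloor t\rfloor)$. There are $O(t/\log t)$ primes up to $t$, and each divides $\ell$ at most $\log_2t$ times. Hence
\begin{equation}\label{eq:ell}
\tau(\ell^{6h})\le(1+6h\log_2t)^{O(t/\log t)}=\exp\Bigl(O\Bigl(\frac{t\log\log t}{\log t}\Bigr)\Bigr)\ll_\eps w^\eps.
\end{equation}
By (a)--(d) we have $\oo(H)\le2\oo(T)\oo(U)\tau(\kappa)\tau(\ell^h)^2$. Now apply \eqref{eq:ell} and Lemma \ref{lem:prod}.

For (3): Let $F$ be one of the factors in (b), and let $p^a$ be the $p$-part of $\ell$. A Sylow $p$-subgroup of $\Sym(\lfloor t\rfloor)$ is a direct product of iterated wreath products of cyclic groups of order $p$, each with at most $a$ levels. So a Sylow $p$-subgroup of $F$ has a normal series with at most $a$ elementary abelian factors. Its multiplier maps onto the $p$-part of the multiplier of $F$, and thus $\mu(F)$ divides $\ell^2$ by \eqref{eq:mu}. Also $\Exp(F)$ divides $\ell$.

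Applying \eqref{eq:mu} and (F3) to the whole series, we find that $\mu(Y)$ divides $8\kappa^7\ell^{6h}$. The claim follows from \eqref{eq:ell} and Lemma \ref{lem:prod}.

For (4): Every simple factor $S$ of $T$ or $U$ has $\omega(S)\le W$. So $\log|H_1|$ and $\log|U|$ are $O(n(\log W)^3)$ by (F1). The factors in (b) and (d) contribute $O(nh\log t)$. Finally, $n^3\le6w$ by \eqref{eq:prod}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(1)]
Take $A=\Aut(H)$. By Proposition \ref{prop:series}(1,2) we have $\oo(H)\ll_\eps\omega(H)^\eps$, and $\omega(H)\ge w\to\infty$.
\end{proof}

\subsection{Semisimple groups with few orbits}

\begin{proposition}\label{prop:few}
Let $H$ be a sufficiently large semisimple group with $\omega^\infty(H)\le(\log|H|)^{3.2}$. Then $H$ has a characteristic subgroup $M\cong\Alt(5)^d$ such that, with $Y:=C_H(M)$:
\begin{enumerate}
\item $H$ normalises each simple factor of $M$, and $E:=H/(M\times Y)$ is an $\Alt(d)$-invariant subspace of $(\Sym(5)/\Alt(5))^d=\mathbb{F}_2^d$;
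\item $Y$ is semisimple, $H\res=M\times Y\res$ and $\omega^\infty(H)\ge\binom{d+3}{3}\omega^\infty(Y)$;
\item $\log|Y|\le\sqrt d$, and hence $d\log60\le\log|H|\le d\log120+\sqrt d$.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $A=\Aut(H)$ and $v:=\omega^\infty(H)\ge W$. Proposition \ref{prop:series}(4) gives $n\gg v^{0.3125}/(\log v)^3$. There are at most $t$ orbits on $\Omega$, since each contributes a factor of at least $4$ to $w$. In any chain, the degrees of the steps that are not large have product at most $t^h\ll_\eps v^\eps$. So the chain of a longest orbit has a large step $j$, of degree $d\ge v^{0.31}$.

If $c_{j-1}\ge5$, then \eqref{eq:col} gives $v\ge d^4/24\ge v^{1.24}/24$, which is false for large $v$. Thus $c_{j-1}=4$. This forces $j=1$, and the members of the orbit are isomorphic to $\Alt(5)$ by (F1). If the chain had a second step, then $v\ge c_1^2/2\ge d^6/72$, which is again false. Hence $\Delta_1$ is the whole orbit. So $M:=T_{\Delta_1}$ is characteristic, and $A$ induces at least $\Alt(d)$ on its factors.

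If $H$ permuted these factors nontrivially, then $\Alt(d)$ would be an $A$-invariant section of $H\res$, and (F1) would give $d\ll(\log v)^3$. This contradiction proves (1).

Statement (2) follows because $Y$ is characteristic in $H$ and $E$ is abelian. It implies $\omega^\infty(Y)\le6v^{0.07}$. Proposition \ref{prop:series}(1,4), applied to $Y$, now gives $\log|Y|\ll v^{0.03}$, which proves (3).
\end{proof}

\subsection{Completing the proof of Theorem \ref{main2}}

\begin{lemma}\label{lem:gap}
There is an $\eta>0$ with the following property. Let $H$ be a sufficiently large semisimple group that is not isomorphic to any $P_d$ or $Q_d$, and let $\lambda:=\log_{60}|H|$. Then
\[
\dd(H)\ge\lambda^3/2\qquad\text{and}\qquad\q(H)\ge(1+\eta)\lambda^3/60.
\]
\end{lemma}

\begin{proof}
If $\omega(H)>\lambda^{3.1}$, both bounds follow from Theorem \ref{main2}(1). Otherwise Proposition \ref{prop:few} applies, and $\omega(H)\ll d^{3.1}$.

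Suppose that $E$ contains a nonconstant vector. Adding its image under a suitable $3$-cycle gives a vector of weight $2$, so $E$ contains all vectors of even weight. For each even $k$, the elements of $H$ with exactly $k$ odd coordinates in $\Sym(5)^d$ then realise $\binom{k+2}{2}\binom{d-k+3}{3}$ multisets of $\Sym(5)$-classes. Summing over $k$ gives $\omega(H)\gg d^6$, a contradiction.

So $E$ consists of constant vectors, and $\lambda/d\to1$ as $|H|\to\infty$. Moreover $Y\ne1$, since otherwise $H$ is $P_d$ or $Q_d$. We have
\begin{equation}\label{eq:MY}
\omega(H)\ge\tbinom{d+3}{3}\,\omega(Y)\ge\tfrac23d^3.
\end{equation}
As $\oo(H)/\omega(H)\to0$, this gives the bound on $\dd(H)$.

For an element order $m$ of $Y$, consider the set
\[
O_m:=\{\lcm(u,m):u\mid30\}\cup\{2\lcm(2,m),\,2\lcm(6,m)\},
\]
which has at most $10$ members. We claim that these sets contain all element orders of $H$. This is clear for elements of $M\times Y$. If $g\notin M\times Y$, then all coordinates of $g$ are odd, so the $M$-component of $g^2$ has order dividing $6$. Thus $\ord(g)=2\lcm(u,m)$ for some $u\mid6$ and some $m$. If $\lcm(u,m)$ is odd, this equals $\lcm(2u,m)$. Otherwise we may take $u\in\{2,6\}$. The claim follows.

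Since $Y$ contains an involution and $O_2\subseteq O_1$, we get $\oo(H)\le10(\oo(Y)-1)$. With \eqref{eq:MY},
\[
\q(H)\ge\frac{d^3}{60}\cdot\frac{\omega(Y)}{\oo(Y)-1}.
\]
The last quotient exceeds $1$ for every nontrivial semisimple $Y$, and it tends to infinity with $|Y|$ by Theorem \ref{main2}(1). So its infimum exceeds $1$, which completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(2)]
By \eqref{eq:PQ}, $n$ is maximal with $\q(Q_n)\le x$, and $x\sim n^3/60$. Suppose that $\q(H)\le x$ and $|H|\ge|Q_n|$. For large $x$, Lemma \ref{lem:gap} shows that $H$ is $P_d$ or $Q_d$ for some $d\ge n$. Since $\q(P_d)\ge n^3/48>x$, we conclude that $H\cong Q_n$.
\end{proof}

\section{Proof of Theorem \ref{main1}(1)}\label{sec:d}

\begin{slemma}\label{lem:mono}
If $N$ is a soluble characteristic subgroup of $G$, then $\dd(G/N)\le\dd(G)$.
\end{slemma}

\begin{proof}
By induction we may assume that $N$ is an elementary abelian $p$-group. The groups $G$ and $G/N$ have the same element orders prime to $p$. For such an order $m$, let $a_m$ be maximal such that $G$ has an element of order $mp^{a_m}$, and define $\bar a_m$ likewise for $G/N$. Then $a_m-\bar a_m\in\{0,1\}$. Sets of element orders are closed under taking divisors, so $\oo(G)-\oo(G/N)$ is the number of $m$ with $a_m>\bar a_m$.

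Fix such an $m$, and take commuting elements $y,z\in G$ of orders $m$ and $p^{a_m}$. The image of $yz$ in $G/N$ has smaller order than $yz$, so $u:=z^{p^{a_m-1}}$ lies in $N$. The elements $y$ and $yu$ have the different orders $m$ and $mp$, but they have the same image in $G/N$. Hence at least two $\Aut(G)$-orbits on $G$ lie over the $\Aut(G)$-orbit of $yN$.

Since $yN$ has order $m$, different values of $m$ give different orbits on $G/N$. Therefore
\[
\omega(G)\ge\omega_{\Aut(G)}(G/N)+\oo(G)-\oo(G/N)\ge\omega(G/N)+\oo(G)-\oo(G/N).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(1)]
The group $H:=G/R$ is semisimple, and $\dd(H)\le\dd(G)\le x$ by Lemma \ref{lem:mono}. From \eqref{eq:PQ} we get $\log_{60}|H_x|=(6x)^{1/3}+O(1)$.

Suppose that $|H|\ge|H_x|$ and that $x$ is large. If $H$ were not one of the groups $P_d$, $Q_d$, then Lemma \ref{lem:gap} would give $\dd(H)\ge\frac12((6x)^{1/3}+O(1))^3>x$. So $H$ is one of them, and $H\cong H_x$ by the definition of $H_x$.
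\end{proof}

\section{Proof of Theorem \ref{main1}(2,3,4)}\label{sec:q}

Throughout this section, $R:=\Rad(G)$, $H:=G/R$, and $A$ is the image of $\Aut(G)$ in $\Aut(H)$.

\subsection{Separating the radical from the quotient}

\begin{proof}[Proof of Theorem \ref{main1}(4)]
Suppose that $\lf(G)\le x$ and $\oo(R)\le y$. Then $\omega(H)\le\omega(G)\le(y\oo(H))^x$. By Theorem \ref{main2}(1), either $|H|$ is bounded in terms of $x$, or $\oo(H)^x\le\omega(H)^{1/2}$. In the second case $\omega(H)\le y^{2x}$, which bounds $|H|$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $K$ be a perfect $A$-invariant subgroup of $H$. Let $\tilde K$ be the soluble residual of its preimage in $G$, and let $D:=[R,\tilde K]$. Then
\[
\omega(G)\ge\frac{\omega_A(K)\,\oo(R)}{\oo(D)\,\tau(\mu(K))}.
\]
\end{lemma}

\begin{proof}
Put $N:=\tilde K\cap R$. The section $\tilde KR/N\cong K\times R/N$ and both of its factors are $\Aut(G)$-invariant, so $\omega(G)\ge\omega_A(K)\oo(R/N)$. The group $\tilde K/D$ is a perfect central extension of $K$ with kernel $N/D$. Hence $\Exp(N/D)$ divides $\mu(K)$, and $\oo(R)\le\oo(R/N)\tau(\mu(K))\oo(D)$.
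\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}(2)]
Apply Lemma \ref{lem:sep} with $K=H\res$, so that $\tilde K=G\res$. Since $\oo(G)\le\oo(R)\oo(H)$, we obtain
\[
\q(G)\,\oo([R,G\res])\ge\rho(H):=\frac{\omega^\infty(H)}{\oo(H)\,\tau(\mu(H\res))}.
\]
It remains to show that $\rho(H)\gg(\log|H|)^3$, and we may assume that $H$ is large.

Proposition \ref{prop:series} gives $\rho(Y)\gg_\eps\omega^\infty(Y)^{1-\eps}$ for every semisimple group $Y$. In particular $\rho(Y)\gg1$, and we are done if $\omega^\infty(H)>(\log|H|)^{3.2}$.

Otherwise Proposition \ref{prop:few} applies. In its notation, $\oo(H)\le\oo(M)\oo(Y)\oo(E)\le16\oo(Y)$ and $\mu(H\res)=\lcm(2,\mu(Y\res))$. Therefore
\[
\rho(H)\ge\tfrac1{32}\tbinom{d+3}{3}\rho(Y)\gg d^3\gg(\log|H|)^3.\qedhere
\]
\end{proof}

\subsection{Perfect subgroups with large centralisers}

\begin{lemma}\label{lem:Lsimple}
Every simple group $S$ has a nontrivial perfect subgroup $L$ with
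\[
\log|\Aut(S):C_{\Aut(S)}(L)|\ll\log\omega(S).
\]
\end{lemma}

\begin{proof}
For any finite set of groups we can take $L=S$. By (F3) and (F4), this choice also works for groups of Lie type of rank $r\le10$. For $S=\Alt(m)$ with $m\ge7$, take $L=\Alt(5)$. The index is at most $m^5$, while elements of order $3$ show that $\omega(S)\ge m/3$.

In the remaining case, $S$ is classical of rank $r>10$. Write the natural module as $V_1\oplus V_2$ with $\dim V_1=8$, where the summands are nondegenerate and orthogonal if there is a form. Let $L$ and $L^*$ be the images in $S$ of the quasisimple classical groups on $V_1$ and $V_2$. These subgroups commute. The order formulae and (F3) give $|\Aut(S):L^*|\le q^{O(r)}$, and (F4) finishes the proof.
\end{proof}

We now use the notation of Subsections \ref{sub:blocks} and \ref{sub:series} for the pair $(H,A)$.

\begin{lemma}\label{lem:L}
There is a perfect subgroup $L\le H$ with $\log|A:C_A(L)|\ll\log w$ such that $K:=\langle L^A\rangle$ contains $T$ and satisfies $H_3\le KH_2$.
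\end{lemma}

\begin{proof}
We construct one perfect subgroup for each $A$-orbit of simple factors of $T$, and one for each $A$-orbit of simple factors of $U$. Then $L$ will be the group they generate.

\emph{Step 1: The factors of $T$.} In each orbit $\Delta\subseteq\Omega$, choose a member $S$ and a subgroup $L_\Delta\le S$ as in Lemma \ref{lem:Lsimple}. Both $|\Delta|$ and $\omega(S)$ are at most $w_\Delta:=\omega_A(T_\Delta)$. Hence $\log|A:C_A(L_\Delta)|\ll\log w_\Delta$. Note that $\prod_\Delta w_\Delta\le w$.

\emph{Step 2: Columns.} Let $V\cong\Alt(d)$ be a simple factor of $U$, and let $\tilde V$ be its preimage in $H_3$. Inside each upper block, at most one simple factor of $U$ acts nontrivially on the lower blocks. If $V$ does, then its action there is equivalent to the natural one, because $d>6$.

For $1\le i\le d$, let the \emph{column} $\beta_i\subseteq\Omega$ be the union of the lower blocks whose stabiliser in $V$ is the stabiliser of the point $i$. Put $\Sigma:=\beta_1\cup\cdots\cup\beta_d$. The group $\tilde V$ induces $\Alt(d)$ on the columns and fixes every lower block outside $\Sigma$. Different factors $V$ have disjoint sets $\Sigma$, and $A$ permutes these sets and their columns.

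Let $b:=|\beta_1|$ and $c:=\omega(T_{\beta_1})$. Let $a$ be the number of $A$-conjugates of $V$, let $\Sigma^*$ be the union of the translates of $\Sigma$, and put $w_V:=\omega_A(T_{\Sigma^*})$. Counting multisets twice gives
\[
2^t\ge w_V\ge\binom{a+c'-1}{a}\ge c',\qquad\text{where }c':=\binom{d+c-1}{d}>d.
\]
Since $d>t$, this forces $c-1\le t$ and $a\le t$. Thus $c\le d$ and $a\le d$. Also $\binom{b+3}{3}\le c$ by \eqref{eq:prod}. Treating the cases $c\le\sqrt d$ and $c>\sqrt d$ separately, we find
\begin{equation}\label{eq:budget}
\log w_V\ge\log c'\ge(c-1)\log\Bigl(1+\frac{d}{c-1}\Bigr)\gg c^{0.9}\log d.
\end{equation}

\emph{Step 3: A subgroup supported on few columns.} We use the following observation.
\begin{itemize}
\item[($*$)] Suppose that $B\le H$ stabilises $\Xi\subseteq\Omega$ and contains $T_\Xi$. Let $\varphi$ map $B$ onto $\Alt(k)$, where $k\ge5$ and $T_\Xi\le\ker\varphi$. If $\Alt(k)$ is not a composition factor of the permutation group $B^\Xi$, then $\varphi$ maps $C_B(T_\Xi)$ onto $\Alt(k)$.
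\end{itemize}
Indeed, otherwise $\varphi$ factors through $B/T_\Xi C_B(T_\Xi)$. By (F3), this group has a soluble normal subgroup with quotient $B^\Xi$, a contradiction.

Let $B_k$ be the centraliser in $\tilde V$ of all simple factors of $T$ outside $\beta_1\cup\cdots\cup\beta_k$. Put $s:=\max\{b+1,5\}$, so that $s\le d$. We claim that $B_k$ induces $\Alt(k)$ on the columns for $s\le k\le d$.

For $k=d$, apply ($*$) with $B=\tilde V$ and $\Xi=\Omega\setminus\Sigma$. This is possible because $\tilde V$ fixes the lower blocks in $\Xi$, so that the composition factors of $\tilde V^\Xi$ have order at most $\lfloor t\rfloor!<d!/2$. To pass from $k$ to $k-1\ge s$, apply ($*$) to the stabiliser of $\beta_k$ in $B_k$, with $\Xi=\beta_k$. This is possible because $b!<(k-1)!/2$. The claim follows.

The group $L_V:=B_s\res$ is perfect and has nontrivial image in $V$. An element of $A$ that centralises $T_{\beta_1},\ldots,T_{\beta_s}$ commutes with $L_V$, because the two act on complementary direct factors of $T$. Moreover $|A:C_A(T_{\beta_i})|\le ad\,|\Aut(T_{\beta_i})|$, and (F1) gives $\log|\Aut(T_{\beta_i})|\ll b(\log c)^3$. Since $b,s\ll c^{1/3}$, Formula \eqref{eq:budget} yields
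\[
\log|A:C_A(L_V)|\ll s\bigl(\log d+b(\log c)^3\bigr)\ll c^{0.9}\log d\ll\log w_V.
\]

\emph{Step 4: Conclusion.} Let $V$ run over representatives of the $A$-orbits of simple factors of $U$. The corresponding sets $\Sigma^*$ are disjoint, so $\prod_Vw_V\le w$. Hence the group $L$ generated by all the $L_\Delta$ and $L_V$ is perfect and satisfies $\log|A:C_A(L)|\ll\log w$. Its normal closure in $A$ contains every simple factor of $T$ and covers every simple factor of $U$.
\end{proof}

\subsection{Orbits on an abelian group}

\begin{lemma}\label{lem:ab}
Let a group $\Gamma$ and a perfect group $L$ act on an abelian group $R$. Suppose that $\Gamma$ has a subgroup $\Gamma_0$ of index at most $N$ whose action commutes with that of $L$. Put $\delta:=\Exp([R,L])$. Then
\[
\omega_\Gamma(R)\gg_\eps\oo(R)\,\tau(\delta)^{1/2-\eps}N^{-\eps}.
\]
\end{lemma}

\begin{proof}
We write $R$ additively. Let $\pi$ be the set of primes dividing $\delta$, and let $k:=|\pi|$, so that $2^k\le\tau(\delta)$. The Hall $\pi'$-subgroup of $R$ has at least as many orbits as element orders. We may therefore assume that $R$ is a $\pi$-group.

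\emph{Step 1: There is a $\Gamma_0$-invariant decomposition $R=R_1\oplus R_2$ with $\Exp(R_1)=\delta$ and $\Exp(R_2)=\Exp(R)$.} It suffices to treat a $p$-group $R$, say with $\delta=p^i$, $i\ge1$, and $\Exp(R)=p^j$. Write $1$ as a sum of primitive orthogonal idempotents of the ring $\Lambda:=(\mathbb{Z}/p^j\mathbb{Z})L$. Exactly one of them has augmentation $1$. Each of the others, $e$ say, has augmentation $0$, so $Re\le[R,L]$.

If all these other idempotents annihilated $p^{i-1}R$, then all composition factors of this module would be trivial. The perfect group $L$ would then act trivially on it, and $p^{i-1}[R,L]=0$, which is false. So one of them, $e$, has $\Exp(Re)=p^i$.

The simple module belonging to $e$ is nontrivial. As $L$ is perfect, this module has dimension at least $2$ over its endomorphism field. Thus a second idempotent $e'$ in our sum satisfies $e'\Lambda\cong e\Lambda$, and so $Re'\cong Re$ as abelian groups. Now take $R_1:=Re$ and $R_2:=R(1-e)$. Since $R_2\ge Re'$, we have $\Exp(R_2)\ge\Exp(R_1)$, and hence $\Exp(R_2)=\Exp(R)$.

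\emph{Step 2: A family of subgroups.} Let $\mathcal{P}$ be the set of pairs $(u,v)$ with $u\mid\delta$ and $u\mid v\mid\Exp(R)$. A prime with exponents $i\le j$ as above contributes the factor
\[
(i+1)(j+1-i/2)\ge(j+1)(1+i/2)\ge(j+1)\sqrt{1+i}
\]
to $|\mathcal{P}|$. Hence $|\mathcal{P}|\ge\oo(R)\tau(\delta)^{1/2}$. For $(u,v)\in\mathcal{P}$, put
\[
B_{u,v}:=\{x\in R_1:ux=0\}\oplus\{x\in R_2:vx=0\}.
\]
This subgroup has exponent $v$, and it has at most $N$ images under $\Gamma$. Comparing orders one prime at a time shows that, for $(u',v)\in\mathcal{P}$ and $\gamma\in\Gamma$,
\begin{equation}\label{eq:meet}
\frac{|B_{u,v}\cap B_{u',v}^\gamma|}{|B_{u,v}|}\le\frac{\gcd(|B_{u,v}|,|B_{u',v}|)}{|B_{u,v}|}\le\frac{\gcd(u,u')}{u}.
\end{equation}

\emph{Step 3: Choosing representatives.} Put $Z:=N\tau(\delta)^2$. Call an element of $B_{u,v}$ \emph{bad} if it lies in some $B_{u',v}^\gamma$ with $u/\gcd(u,u')>Z$. By \eqref{eq:meet}, the proportion of bad elements is less than $\tau(\delta)N/Z=1/\tau(\delta)$. The proportion of elements of order $v$ in $B_{u,v}$ is at least $\prod_{p\in\pi}(1-1/p)\ge1/\tau(\delta)$. So we can choose an element $x_{u,v}\in B_{u,v}$ of order $v$ that is not bad.

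Suppose that $x_{u,v}$ and $x_{u',v'}$ lie in the same $\Gamma$-orbit. Then $v=v'$, and both $u/\gcd(u,u')$ and $u'/\gcd(u,u')$ are $\pi$-numbers not exceeding $Z$. So each orbit contains $x_{u,v}$ for at most $\Psi^2$ pairs $(u,v)$, where $\Psi$ is the number of $\pi$-numbers up to $Z$. Rankin's trick \cite{Ran} gives
\[
\Psi\le\sum_{m\text{ a }\pi\text{-number}}(Z/m)^\eps=Z^\eps\prod_{p\in\pi}(1-p^{-\eps})^{-1}\ll_\eps Z^\eps2^{\eps k}\le(N\tau(\delta)^3)^\eps,
\]
because all but finitely many primes $p$ satisfy $(1-p^{-\eps})^{-1}\le2^\eps$. The lemma follows from $\omega_\Gamma(R)\ge|\mathcal{P}|/\Psi^2$ after renaming $\eps$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{main1}}

\begin{proof}[Proof of Theorem \ref{main1}(3)]
The group $G/R'$ has soluble radical $R/R'$, and $\q(G/R')\le\q(G)\oo(R')$. We may therefore assume that $R$ is abelian, so that $H$ acts on $R$. We may also assume that $H$ is large.

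Take $L$ and $K$ from Lemma \ref{lem:L}, and put $\delta:=\Exp([R,L])$. The group $K$ is perfect, and $[R,K]$ is generated by the $\Aut(G)$-images of $[R,L]$. Hence $\oo([R,K])=\tau(\delta)$. Lemma \ref{lem:sep} and Proposition \ref{prop:series}(1,3) give
\[
\omega(G)\gg_\eps\oo(R)\,W^{1-\eps}/\tau(\delta).
\]
Next, let $\Gamma:=\Aut(G)$, and let $\Gamma_0$ be the preimage of $C_A(L)$. Its index is at most $W^{O(1)}$, and its action on $R$ commutes with that of $L$. Lemma \ref{lem:ab} gives
\[
\omega(G)\ge\omega_\Gamma(R)\gg_\eps\oo(R)\,\tau(\delta)^{1/2-\eps}\,W^{-\eps}.
\]
We use the first bound if $\tau(\delta)\le W^{2/3}$, and the second otherwise. In both cases $\omega(G)\gg_\eps\oo(R)W^{1/3-\eps}$.

By Proposition \ref{prop:series}(2), $\oo(G)\le\oo(R)\oo(H)\ll_\eps\oo(R)W^\eps$. Thus $\q(G)\gg_\eps W^{1/3-\eps}$, and Proposition \ref{prop:series}(4) yields $\log|H|\ll_\eps\q(G)^{1+\eps}$.
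\end{proof}

\end{document}
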